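\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\Log{\operatorname{Log}}
\def\Int{\operatorname{int}}
\def\HD{{\rm HD}}
\def\Leb{{\rm Leb}}
\def\L{{\mathcal L}}
\def\hL{{\hat{\mathcal L}}}
\def\EP{{\mathcal E{\rm P}}}
\def\Pr{{\rm P}}
\def\om{\omega}
\def\Om{\Omega}
\def\th{\theta}
\def\lam{\lambda}
\def\ve{\varepsilon}
\def\mm{{\mathfrak m}}
\newcommand{\1}{{\mathbf 1}}

\title[Thermodynamic formalism for all exponential maps]{Thermodynamic formalism for all exponential maps, deterministic and random}
\author{Claude}
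\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random iteration of the maps $z\mapsto\eta e^z$ over an invertible ergodic system. The parameter is any complex valued measurable function bounded away from $0$ and $\infty$, and nothing is assumed about the orbits of the singular value. Every single exponential map is thus included. Working on the cylinder $\C/2\pi i\Z$, we show that the expected pressure is positive on an interval $(1,h)$ and tends to zero at $h\in(1,2]$. For each $t\in(1,h)$ we construct a random $t$--conformal measure, unique among those with bounded Riesz potentials, and an equivalent ergodic invariant probability measure. We then prove that almost every fiber radial Julia set has Hausdorff dimension $h$. For a single map we obtain a spectral gap, so the pressure is real--analytic on $(1,h)$ and the invariant measures are exponentially mixing. Finally, the positive part of the pressure depends continuously on the law of the parameters, also across the bifurcation locus.
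\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fatou \cite{Fatou} opened the iteration theory of transcendental entire functions in 1926. The maps
$$
f_\eta(z):=\eta e^z,\qquad \eta\in\C\setminus\{0\},
$$
have been its main testing ground since Misiurewicz \cite{Mi} showed that $f_1$ has empty Fatou set. Rees \cite{Rees} and Lyubich \cite{Ly2} described the Lebesgue typical orbits of $f_1$, and McMullen \cite{McM} found that all Julia sets in this family have Hausdorff dimension $2$. Urba\'nski and Zdunik \cite{UZ1,UZ2} saw that the informative geometry lies in the radial Julia set. For hyperbolic parameters they analysed it by thermodynamic formalism: a pressure function, conformal measures, equivalent invariant measures, and Bowen's formula.

Carrying this program beyond hyperbolicity has required control of the orbit of the singular value $0$. In \cite{UZ3} this orbit escapes very fast, and in \cite{MU1} it is non--recurrent. The nice sets of Dobbs \cite{Dobbs} need a point of the Julia set outside the postsingular set. For general parameters, Bara\'nski, Karpi\'nska and Zdunik established the existence of the pressure and Bowen's formula \cite{BKZ1}, and constructed a conformal measure at a zero of the pressure \cite{BKZ2}. As far as we know, invariant measures, uniqueness, mixing and smoothness of the pressure have remained open in this generality; see \cite{MU3} for a survey. The corresponding theory for rational maps, due to Przytycki and Rivera-Letelier \cite{PRL}, assumes the existence of arbitrarily small nice couples.

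Less is known about random iteration. Hyperbolic systems are treated in \cite{MU2,MUZ}. Our starting point is the paper \cite{UZ4} of Urba\'nski and Zdunik, which handles real parameters in a compact subinterval of $(1/e,+\infty)$. There all singular orbits run to infinity along the real axis, uniformly fast. The later papers \cite{Lech,HY} also concern real parameters.

\medskip In this paper we remove all assumptions on the singular orbits, throughout the range of positive pressure. The orbits may be recurrent or dense, and the system may be deterministic or random.

Let $(\Om,\mathcal F,m)$ be a complete probability space and let $\th:\Om\to\Om$ be an invertible ergodic measure preserving map. Fix $0<A_0\le A_1$ and a measurable function
$$
\eta:\Om\longrightarrow\mathcal K:=\{a\in\C:A_0\le|a|\le A_1\}.
$$
Let $F_\om$ be the map induced by $f_{\eta(\om)}$ on the cylinder $Q:=\C/2\pi i\Z$. Put
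$$
F_\om^n:=F_{\th^{n-1}\om}\circ\dots\circ F_\om,\qquad F(\om,z):=(\th\om,F_\om(z)).
$$
A single exponential map corresponds to a one--point space $\Om$. For $1<t<2$ we define the expected pressure by
\begin{equation}\label{pressure}
\EP(t):=\operatorname*{ess\,sup}_{(\om,v)\in\Om\times Q}\ \limsup_{n\to\infty}\frac1n\log\sum_{F_\om^n(z)=v}|(F_\om^n)'(z)|^{-t},
\end{equation}
where the essential supremum refers to $m\times\Leb$.

\begin{thm}[Expected pressure]\label{tP}
The function $\EP$ is finite, convex and non--increasing on $(1,2)$. There is $h\in(1,2]$ such that $\EP(t)>0$ exactly when $t<h$, and $\EP$ decreases strictly from $+\infty$ to $0$ on $(1,h)$. For $t\in(1,h)$ the sequence in \eqref{pressure} converges to $\EP(t)$ almost everywhere.
\end{thm}

A \emph{random $t$--conformal measure} is a measurable family $(\nu_\om)_{\om\in\Om}$ of non--zero finite Borel measures on $Q$ for which there is a measurable function $\lam:\Om\to(0,\infty)$ such that, for $m$--a.e. $\om$,
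$$
\nu_{\th\om}(F_\om(E))=\lam_\om\int_E|F_\om'|^t\,d\nu_\om
$$
whenever $F_\om$ is injective on the Borel set $E$. Multiplying each $\nu_\om$ by a positive constant, measurably in $\om$, gives another such family; we call this a change of normalization. We call the family \emph{regular} if its Riesz potentials are bounded:
$$
\sup_{x\in Q}\int|z-x|^{-t}\,d\nu_\om(z)<\infty\quad\text{for $m$--a.e. }\om.
$$

\begin{thm}[Conformal measures]\label{tC}
For every $t\in(1,h)$ there is a regular random $t$--conformal measure $\nu^{(t)}$, and it is unique up to normalization. It can be normalized so that $\log\lam$ is integrable and $\int\log\lam\,dm=\EP(t)$.
\end{thm}

\begin{thm}[Invariant measures]\label{tI}
For every $t\in(1,h)$ there is exactly one $F$--invariant probability measure $\mu^{(t)}$ on $\Om\times Q$ absolutely continuous with respect to $\nu^{(t)}$. It projects to $m$, is equivalent to $\nu^{(t)}$, and is ergodic.
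\end{thm}

We pass to geometry. Write $Q_N:=\{z\in Q:|\Re z|\le N\}$. Let $N_\om(z,N)$ be the set of times $n$ at which $F_\om^n(z)\in Q_N$ and the inverse branch of $F_\om^n$ taking $F_\om^n(z)$ to $z$ is defined on $B(F_\om^n(z),2/N)$. The \emph{radial Julia set} $J_r(\om)$ consists of the points $z$ for which there are $N$ and $a>0$ such that
$$
|(F_\om^n)'(z)|\ge e^{an}\quad\text{for infinitely many }n\in N_\om(z,N).
$$
Some growth condition is needed here, since the Fatou set may be non--empty. Let $J_r^*(\om)\subset J_r(\om)$ be the set of points that also meet the requirement used in \cite{UZ4}: the lower density of $N_\om(z,N)$ tends to $1$ as $N\to\infty$.

\begin{thm}[Bowen's formula]\label{tB}
For every $t\in(1,h)$ and $m$--a.e. $\om$, the measure $\nu_\om^{(t)}$ is carried by $J_r^*(\om)$. Moreover,
$$
\HD(J_r(\om))=\HD(J_r^*(\om))=h\quad\text{for $m$--a.e. }\om.
$$
\end{thm}

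For a single map, $J_r$ contains every hyperbolic set and is contained in the usual radial Julia set. By Rempe's theorem \cite{Rempe} the dimension of the latter equals the hyperbolic dimension, which is therefore $h$. Thus the dimension formula for a single map is that of \cite{BKZ1}. Theorems~\ref{tC} and \ref{tI} appear to be new already in this case, and for it we prove more. We write $\Pr$ for $\EP$ when the parameter is constant.

\begin{thm}[Analyticity and exponential mixing]\label{tA}
Let $\eta\in\C\setminus\{0\}$ be arbitrary, and let $\varphi:Q\to\mathbb R$ be bounded and Lipschitz. Then the functions $t\mapsto\Pr(t)$ and $t\mapsto\int\varphi\,d\mu^{(t)}$ are real--analytic on $(1,h)$. For every $t\in(1,h)$ there are $C>0$ and $\kappa<1$, independent of $\varphi$, such that
$$
\Big|\int\varphi\cdot\psi\circ F^n\,d\mu^{(t)}-\int\varphi\,d\mu^{(t)}\int\psi\,d\mu^{(t)}\Big|
\le C\kappa^n\big(\|\varphi\|_\infty+{\rm Lip}(\varphi)\big)\|\psi\|_\infty
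$$
for all bounded Borel functions $\psi$ and all $n\ge0$.
\end{thm}

So no exponential map has a phase transition between $1$ and its hyperbolic dimension.

The expected pressure depends only on the law $\mm$ of the sequence $(\eta(\th^j\om))_{j\in\Z}$, which is an ergodic measure on $\Sigma:=\mathcal K^\Z$.

\begin{thm}[Stability]\label{tS}
If ergodic laws $\mm_l$ converge weakly to an ergodic law $\mm$, then for every $t\in(1,2)$,
$$
\max\{\EP_{\mm_l}(t),0\}\longrightarrow\max\{\EP_\mm(t),0\}.
$$
In particular, the positive part of the pressure of $f_\eta$ is continuous in $\eta\in\C\setminus\{0\}$ and is stable under small ergodic noise.
\end{thm}

We make no claim about measures for $t\ge h$, a range which \cite{UZ3,UZ4} do cover for their parameters. A theory valid for all parameters cannot include $t=h$. Indeed, almost every orbit of $f_{2\pi i}$ is dense, so $h=2$, and this map has no invariant probability absolutely continuous with respect to its $2$--conformal measure, the area \cite{DS,KS}. The same example shows that the inequality $h<2$ of \cite{UZ4} fails in general.

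\medskip The proofs rest on one observation. Under the transfer operator with exponent $t$, a pole $|z-x|^{-t}$ moves to a pole at the image of $x$ with the same coefficient, whatever the derivative at $x$ may be. The singularities created along the singular orbits therefore grow subexponentially, while the total mass grows like $e^{n\EP(t)}$. When $\EP(t)>0$ the mass dominates, and the position of the singular orbits never has to be known. Sections~\ref{sR} and \ref{sH} turn this into estimates valid for all sequences of parameters. Sections~\ref{sPrep}--\ref{sB} contain the random theory, Section~\ref{sA} proves Theorem~\ref{tA}, and Section~\ref{sPlane} returns to the plane.

Several ideas have earlier sources. Lemma~\ref{kernel} is an analogue, for positive weights, of the identity for Cauchy kernels of Levin, Sodin and Yuditskii \cite{LSY}. The count of ramified branches in Section~\ref{sH} goes back to Lyubich \cite{Ly1} and to Freire, Lopes and Ma\~n\'e \cite{FLM}. The inequality $\EP(t)>0$ plays the role of the condition $\Pr(\phi)>\sup\phi$ of Denker and Urba\'nski \cite{DU}. Section~\ref{sA} is related to the use of Sobolev spaces for negative $t$ by Makarov and Smirnov \cite{MS}, and to the atomic decompositions of Arbieto and Smania \cite{AS}.

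\section{Preliminaries}

The exponent $t\in(1,2)$ is fixed unless stated otherwise. The letter $C$ denotes constants depending only on $t,A_0,A_1$, unless a further dependence is indicated. A positive sequence $(b_k)$ is \emph{subexponential} if $\frac1k\log b_k\to0$. We write $\nu(\varphi)$ for $\int\varphi\,d\nu$.

\subsection{The Cylinder and the Transfer Operators}
Let $\pi:\C\to Q$ be the projection and let $|z|$ be the distance from $z$ to $0$ in $Q$. Let $\Log:\C\setminus\{0\}\to Q$ be the inverse of $\exp$. The transfer operator of the map $F$ with parameter $\eta$ is
$$
\L\varphi(w):=\sum_{F(z)=w}|F'(z)|^{-t}\varphi(z)
=\sum_{W\in\pi^{-1}(w)\setminus\{0\}}|W|^{-t}\varphi\big(\Log(W/\eta)\big).
$$
We write $\L_t$ when the exponent matters. If $\varphi\in C_c(Q)$, then $\L\varphi\in C_c(Q)$, and $\L\varphi$ depends continuously on $\eta$ in the supremum norm. Conformality of $(\nu_\om)$ is equivalent to $\L_\om^*\nu_{\th\om}=\lam_\om\nu_\om$.

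For a sequence $(\eta_j)$ in $\mathcal K$ and for $j\le n$ we put
$$
F_{j,n}:=F_{n-1}\circ\dots\circ F_j,\qquad \L_{j,n}:=\L_{n-1}\cdots\L_j,
$$
$$
S_{j,n}:=\{F_{i,n}(0):j<i\le n\}.
$$
The set $S_{j,n}$ has at most $n-j$ points. Each $F_j$ is a covering over $Q\setminus\{0\}$. Hence all inverse branches of $F_{j,n}$ are defined on every simply connected domain disjoint from $S_{j,n}$. Distinct inverse branches on a common domain are univalent and have disjoint images.

\subsection{Consequences of Koebe's Theorems}
Let $g:B(v,\delta)\to Q$ be univalent, with $\delta\le2$. Applying the theorems of Koebe and Bieberbach to a lift of $g$, we get
\begin{equation}\label{koebe}
g(B(v,\delta))\supset B\Big(g(v),\frac{\delta|g'(v)|}4\Big),\qquad
\frac{\delta|g'(v)|}4\le\pi,\qquad
\Big|\frac{g''(v)}{g'(v)}\Big|\le\frac4\delta.
\end{equation}
The middle inequality holds because the projection to $Q$ is injective on the image of the lift. For a finite set $S\subset Q$ put
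$$
\delta_S(v):=\min\{1,\dist(v,S)\},\qquad K(S,N):=\{v\in Q_N:\dist(v,S)\ge1/N\}.
$$

\begin{lem}\label{domains}
For all $k,N\ge1$ there is an integer $H=H(k,N)\ge N$ with the following property. If $\#S\le k$ and $v,v'\in K(S,N)$, then there is a simply connected domain $V\subset Q\setminus S$, containing $v'$ and $B(v,2/H)$, such that every univalent $g:V\to Q$ satisfies
$$
|g'(v)|^t\le H|g'(v')|^t\quad\text{and}\quad|g(v)-g(v')|\le H|g'(v)|.
$$
\end{lem}

\begin{proof}
Regard $S$ as a $k$--tuple in the two--point compactification of $Q$. The admissible triples $(S,v,v')$ then form a compact set. Given one of them, choose a Jordan domain $V$ that contains $v,v'$ and has compact closure in $Q\setminus S$. By Koebe's Distortion Theorem, this $V$ and one constant serve all nearby triples. A finite subcover gives $H$.
\end{proof}

\section{Riesz Potentials under the Transfer Operators}\label{sR}

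Put
$$
G(z):=\sum_{Z\in\pi^{-1}(z)}|Z|^{-t},\qquad G_x(z):=G(z-x),
$$
with $G(0)=+\infty$. Since $t>1$,
\begin{equation}\label{G}
G(z)=|z|^{-t}+O(1)\ \text{ for }|z|\le1,\qquad G(z)\le C|z|^{1-t}\ \text{ for }|z|\ge1.
\end{equation}
Note that $\L\1\le G_0$.

\begin{dfn}
For a function $\varphi$ and a Borel measure $\nu$ on $Q$, let
$$
\|\varphi\|:=\inf\Big\{c+\sum_ia_i:\ |\varphi|\le c+\sum_ia_iG_{x_i}\text{ everywhere}\Big\},
$$
$$
\|\nu\|_*:=\max\Big\{\nu(Q),\ \sup_{x\in Q}\nu(G_x)\Big\}.
$$
Here $c,a_i\ge0$, $x_i\in Q$, and the sums are countable.
\end{dfn}

Clearly $\nu(|\varphi|)\le\|\varphi\|\,\|\nu\|_*$ and $\|\delta_S^{-t}\|\le1+\#S$. A conformal measure is regular if and only if $\|\nu_\om\|_*<\infty$ almost surely, and then $\nu_\om$ has no atoms. Since $t<2$, the restriction of Lebesgue measure to any $Q_R$ has finite norm.

\begin{lem}\label{kernel}
For every $\ve>0$ there is $C_\ve$ such that, for all $\eta$ and all $x\in Q$,
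$$
\L G_x\le(1+\ve)G_{F(x)}+C_\ve R_x,
$$
where, with $X:=\eta e^x$,
$$
R_x(w):=\sum_{W\in\pi^{-1}(w)\setminus\{0\}}|W|^{-t}\big(1+\big|\log|W/X|\big|\big)^{1-t}\le\L\1(w).
$$
Consequently there is $C_0\ge1$ such that $\|\L\varphi\|\le C_0\|\varphi\|$ and $\|\L^*\nu\|_*\le C_0\|\nu\|_*$. The constants are locally uniform in $t$.
\end{lem}

\begin{proof}
We have $\L G_x(w)=\sum_W|W|^{-t}G(\Log(W/X))$. By \eqref{G} there is $r=r(\ve)>0$ such that each term with $|W/X-1|<r$ is at most $(1+\ve)|W-X|^{-t}$. These terms add up to at most $(1+\ve)G(w-F(x))$. In the other terms the point $\Log(W/X)$ is bounded away from $0$ and has real part $\log|W/X|$. So \eqref{G} bounds their sum by $C_\ve R_x(w)$.
\end{proof}

Next we estimate a single term of the sum $\L_{j,n}\varphi$. For $\varphi\ge0$ put
$$
\mathcal M_{j,n}\varphi(v):=\sup\big\{|F_{j,n}'(z)|^{-t}\varphi(z):F_{j,n}(z)=v\big\}.
$$

\begin{lem}\label{single}
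Let $x\in Q$ and $S:=S_{j,n}\cup\{F_{j,n}(x)\}$. If $F_{j,n}(z)=v\notin S$, then
\begin{equation}\label{onebranch}
|F_{j,n}'(z)|^{-1}\le4\pi\,\frac{\min\{1,|z-x|\}}{\delta_S(v)}.
\end{equation}
Moreover, $\|\mathcal M_{j,n}\varphi\|\le C(n-j+1)\|\varphi\|$.
\end{lem}

\begin{proof}
The branch taking $v$ to $z$ is defined on $B(v,\delta_S(v))$ and omits $x$. So \eqref{onebranch} follows from \eqref{koebe}. Together with \eqref{G}, it gives $\mathcal M_{j,n}(1+G_x)\le C\delta_S^{-t}$. The last assertion follows, because $\mathcal M_{j,n}$ is monotone and countably sublinear.
\end{proof}

The next lemma says that all exponential growth takes place in a bounded, compactly supported term.

\begin{lem}\label{essential}
There are a subexponential sequence $B_k\ge1$ and numbers $C_k,M_k\ge1$, $k\ge1$, such that for every sequence of parameters, all $j,n$ with $n-j=k$, and every $x\in Q$,
$$
\L_{j,n}(1+G_x)\le B_k\delta_S^{-t}+C_k\1_{Q_{M_k}},\qquad S:=S_{j,n}\cup\{F_{j,n}(x)\}.
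$$
\end{lem}

\begin{proof}
Fix $k$ and $\ve>0$. For $j\le l\le n$ put $\Gamma_l:=1+\sum_{i=j+1}^lG_{F_{i,l}(0)}$. Call a function, possibly depending on the parameters, \emph{negligible at time $l$} if for every $\tau>0$ it is bounded by $\tau\Gamma_l+D\1_{Q_M}$, with $D$ and $M$ independent of the parameters.

By Lemma~\ref{kernel}, $\L_l\Gamma_l\le C(k+1)\Gamma_{l+1}$. Also, $\L_l\1_{Q_M}$ is bounded and compactly supported, uniformly in $\eta_l$. So $\L_l$ takes functions negligible at time $l$ to functions negligible at time $l+1$.

The points $y=F_{i,l}(0)$, $j<i\le l<n$, lie in a compact set that depends only on $k$. For such $y$, the formula defining $R_y$ shows that $R_y(w)/G(w)\to0$ uniformly as $w\to0$. Away from $0$ the function $R_y\le G$ is bounded, and it tends to $0$ at both ends of $Q$. Thus $R_y$ is negligible at time $l+1$. By Lemma~\ref{kernel} and induction on $l$,
$$
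\L_{i,n}G_0\le(1+\ve)^{n-i}G_{F_{i,n}(0)}+\text{(negligible at time $n$)},\qquad j<i\le n.
$$
For arbitrary $x$ we iterate Lemma~\ref{kernel}, using only the bound $R_y\le G_0$:
$$
\L_{j,n}G_x\le(1+\ve)^kG_{F_{j,n}(x)}+C_\ve\sum_{i=j+1}^n(1+\ve)^{i-j-1}\L_{i,n}G_0.
$$
Also $\L_{j,n}\1\le\L_{j+1,n}G_0$. We combine these inequalities, take $\tau=1$ for the total negligible term, and use $1+G_s\le C\delta_S^{-t}$ for $s\in S$. This proves the assertion with $C'_\ve(k+1)(1+\ve)^k$ in place of $B_k$. It remains to let $\ve$ tend to $0$ sufficiently slowly with $k$.
\end{proof}

\section{A Harnack Inequality for Non--Autonomous Iterates}\label{sH}

Fix a sequence of parameters and put $u_n:=\L_{0,n}\1$. Define the set of times $N(z,H)$ for the maps $F_{0,n}$ as in the introduction. We now compare the values of $u_n$ at different points, up to an error that involves only much earlier times.

\begin{prop}\label{harnack}
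There are a subexponential sequence $(b_i)$ and integers $N_k$, independent of the parameters, with the following property. Let $n\ge k\ge1$ and $N\ge N_k$. Put $K:=K(S_{n-k,n},N)$ and $H:=H(k,N)$. Then there is a Borel function $\gamma\ge0$ such that
\begin{equation}\label{gamma}
\|\gamma\|\le\sum_{i=k}^nb_i\|u_{n-i}\|
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] $u_n\le H\big(\inf_Ku_n\big)\1_K+\gamma$.

\smallskip\item[(b)] If $\varphi\in C_c(Q)$, $0\le\varphi\le1$, and $\tau>0$, then
$$
\L_{0,n}\varphi\le H\inf_K\L_{0,n}\varphi+\tau u_n+C(\varphi,\tau,k,N)+\gamma.
$$
\item[(c)] If $E:=\{z:n\notin N(z,H)\}$, then $\L_{0,n}\1_E\le\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N_k\ge\max\{C_k,M_k\}$ so large that $K$ is never empty, and define
$$
\beta:=\sum_{j=1}^{n-k}\mathcal M_{j,n}u_j,\qquad\gamma:=\beta+\1_{Q\setminus K}\,u_n.
$$
If $S\supset S_{n-k,n}$, then $C_k\1_{Q_{M_k}}\le\delta_S^{-t}$ outside $K$. We apply Lemma~\ref{essential} to each term of a majorant of $u_{n-k}$ and get
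$$
\|\1_{Q\setminus K}\,u_n\|\le(B_k+1)(k+2)\|u_{n-k}\|.
$$
Lemma~\ref{single} bounds $\|\beta\|$, and \eqref{gamma} follows with $b_i:=C(i+2)B_i$.

Outside $K$ the assertions (a)--(c) are obvious. Let $v,v'\in K$, and let $V$ be given by Lemma~\ref{domains}. Call a point $z\in F_{0,n}^{-1}(v)$ \emph{good} if the branch taking $v$ to $z$ extends to $V$.

Suppose that $z$ is not good. Let $j$ be the least index for which the inverse branch of $F_{j,n}$ taking $v$ to $F_{0,j}(z)$ extends to $V$. Since $V\cap S_{n-k,n}=\emptyset$, we have $1\le j\le n-k$. The image of this branch is simply connected and cannot be pulled back once more, so it contains $0$. Distinct branches have disjoint images. Hence, for each $j$, there is at most one possible point $F_{0,j}(z)$. Therefore
\begin{equation}\label{badsum}
\sum_{z\text{ not good}}|F_{0,n}'(z)|^{-t}\le\beta(v).
\end{equation}
Good points do not belong to $E$, which proves (c). For the branches $g$ that correspond to good points we have $|g'(v)|^t\le H|g'(v')|^t$. Summing over them and using \eqref{badsum}, we get (a).

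For (b), choose $r>0$ such that $|\varphi(z)-\varphi(z')|\le\tau$ whenever $|z-z'|\le r$. The good branches with $H|g'(v)|\le r$ contribute to $\L_{0,n}\varphi(v)$ at most
$$
\sum_g|g'(v)|^t\big(\varphi(g(v'))+\tau\big)\le H\L_{0,n}\varphi(v')+\tau u_n(v).
$$
Consider the other good branches for which $\varphi(g(v))\ne0$. By \eqref{koebe}, their images contain disjoint discs of radius $r/(2H^2)$ centered in the support of $\varphi$, and $|g'(v)|\le2\pi H$. So both their number and their contribution are bounded in terms of $\varphi,\tau,H$.
\end{proof}

\section{Random Conformal Measures; Construction over an Extension}\label{sPrep}

We start with elementary properties of the pressure. Let $\sigma$ be Lebesgue measure on some $Q_R$. For any Borel functions $\varphi_n\ge0$, Markov's inequality and the Borel--Cantelli Lemma give
\begin{equation}\label{BC}
\limsup_{n\to\infty}\frac1n\log\varphi_n(v)\le\limsup_{n\to\infty}\frac1n\log\sigma(\varphi_n)\quad\text{for $\sigma$--a.e. }v.
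\end{equation}

\begin{lem}\label{elementary}
The function $\EP$ is finite, convex and non--increasing on $(1,2)$, and $\EP(t)\to+\infty$ as $t\to1$.
\end{lem}

\begin{proof}
By Lemma~\ref{kernel} and \eqref{BC}, $\EP(t)\le\log C_0$. Convexity follows from H\"older's inequality. For each $\om$ and almost every $v$ we have $\dist(v,S_{0,n})\ge n^{-2}$ for all large $n$. Then $|(F_\om^n)'|^{-1}\le4\pi n^2$ at all preimages of $v$, by \eqref{koebe}. This gives monotonicity.

Let $M$ be large and let $w\in Q_M$. Each lift $W$ of $w$ with $M\le\Im W\le e^{M/2}$ gives a preimage in $\Int Q_M$, and $|W|\le2\Im W$. Hence
\begin{equation}\label{lowerone}
\L\1_{\Int Q_M}(w)\ge\sum_{M\le\Im W\le e^{M/2}}(2\Im W)^{-t}.
\end{equation}
The right--hand side is bounded away from $0$ on $Q_M$. Its infimum is as large as we wish if $M$ is large and then $t$ is close to $1$. Iterating \eqref{lowerone} finishes the proof.
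\end{proof}

We define $h:=\sup\{t\in(1,2):\EP(t)>0\}$. For large $M$ we also put
$$
I_n^M(\om):=\inf_{Q_M}\L_\om^n\1_{\Int Q_M}.
$$
This sequence is supermultiplicative, and $\frac1n\log I_n^M$ is bounded, by \eqref{lowerone} and Lemma~\ref{kernel}. By Kingman's theorem, almost surely
\begin{equation}\label{pM}
\lim_{n\to\infty}\frac1n\log I_n^M=p_M:=\sup_n\frac1n\int\log I_n^M\,dm\le\EP(t).
\end{equation}

From now on every regular conformal measure is normalized by $\|\nu_\om\|_*=1$. Then $\lam\le C_0$, and we call $\int\log\lam\,dm\in[-\infty,\infty)$ the \emph{exponent} of $\nu$.

The measures $y$ on $Q$ with $\|y\|_*\le1$ form a compact metrizable space $\mathcal Y$ in the vague topology. Let $Y$ be the set of all sequences $(\eta_j,y_j,r_j)_{j\in\Z}$ in $\mathcal K\times\mathcal Y\times[0,C_0]$ such that, for every $j$,
\begin{align}
y_{j+1}(\L_j\varphi)&=r_jy_j(\varphi)&&\text{for all }\varphi\in C_c(Q),\label{Y1}\\
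r_j\cdots r_{j+k-1}&\le(k+2)B_k+C_k\,y_{j+k}(Q_{M_k})&&\text{for all }k\ge1.\label{Y2}
\end{align}
These conditions are closed, since $y\mapsto y(Q_{M_k})$ is upper semicontinuous. So $Y$ is compact and shift--invariant. By Lemma~\ref{essential}, condition \eqref{Y2} holds automatically along any stretch on which \eqref{Y1} holds and all $y_j$ have norm $1$. Its purpose is to prevent the measures from vanishing in a limit.

\begin{lem}\label{extension}
Let $\hat\mm$ be an invariant probability measure on $Y$ that projects to $\mm$ and satisfies $\int\log r_0\,d\hat\mm\ge p>0$. Then over some ergodic component of $\hat\mm$, which also projects to $\mm$, there is a regular conformal measure with exponent at least $p$.
\end{lem}

\begin{proof}
Almost all components project to $\mm$, since $\mm$ is ergodic. Choose one of these for which the integral of $\log r_0$ is at least $p$. Almost surely all $r_j$ are positive and $r_0\cdots r_{k-1}$ grows exponentially. By \eqref{Y2}, $y_k\ne0$ for all large $k$. By invariance, $y_0\ne0$ almost surely. Put
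$$
\nu:=y_0/\|y_0\|_*,\qquad\lam:=r_0\|y_0\|_*/\|y_1\|_*.
$$
By \eqref{Y1} this is a conformal measure. The functions $\log\lam$ and $\log r_0$ are bounded above and differ by a measurable coboundary. Their Birkhoff averages therefore have the same limit in probability, so their integrals agree.
\end{proof}

\begin{lem}\label{empirical}
If $0<p<\EP(t)$, then a measure $\hat\mm$ as in Lemma~\ref{extension} exists.
\end{lem}

\begin{proof}
By \eqref{BC}, we can choose $R$ and a sequence of parameters, generic for $\mm$, such that
$$
\limsup_{n\to\infty}\frac1n\log\sigma(\L_{0,n}\1)\ge p,\qquad\sigma:=\Leb|_{Q_R}.
$$
Take $n$ in a subsequence realizing this upper limit. Put
$$
\sigma_j:=\L_{j,n}^*\sigma,\qquad y_j:=\frac{\sigma_j}{\|\sigma_j\|_*},\qquad r_j:=\frac{\|\sigma_j\|_*}{\|\sigma_{j+1}\|_*}.
$$
Extend $(\eta_j,y_j,r_j)_{0\le j<n}$ periodically, and let $\hat\mm_n$ be the invariant probability measure on its orbit. Then
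$$
\int\log r_0\,d\hat\mm_n=\frac1n\log\frac{\|\sigma_0\|_*}{\|\sigma\|_*}\ge p-o(1).
$$
Each of the closed conditions \eqref{Y1}, \eqref{Y2} holds with $\hat\mm_n$--probability tending to $1$. So any weak limit $\hat\mm$ is carried by $Y$. It projects to $\mm$ by genericity. Since $\log r_0$ is upper semicontinuous and bounded above, $\int\log r_0\,d\hat\mm\ge p$.
\end{proof}

\section{Bounded Densities and Random Invariant Measures}\label{sI}

In this section the ergodic base is arbitrary, and $\nu$ is a regular conformal measure with exponent $p>0$. Put
$$
\lam_\om^n:=\prod_{j=0}^{n-1}\lam_{\th^j\om},\qquad
\hL_\om^n:=\frac{\L_\om^n}{\lam_\om^n},\qquad
\Lambda_i(\om):=\lam^i_{\th^{-i}\om},\qquad
u_{n,\om}:=\hL^n_{\th^{-n}\om}\1.
$$
Then $\nu_\om(u_{n,\om})=\nu_{\th^{-n}\om}(Q)\le1$. Given $k$ and $N\ge N_k$, write $H:=H(k,N)$ and
$$
K_\om:=K\big(\{F^i_{\th^{-i}\om}(0):0\le i<k\},N\big).
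$$
Since $\nu_\om$ has no atoms, $\nu_\om(K_\om)\to\nu_\om(Q)>0$ as $N\to\infty$. Also $\inf_{K_\om}u_{n,\om}\le1/\nu_\om(K_\om)$. Dividing by $\Lambda_n(\om)$ in Proposition~\ref{harnack}(a), we obtain for $n\ge k$
\begin{equation}\label{LY}
u_{n,\om}\le\frac{H\1_{K_\om}}{\nu_\om(K_\om)}+\gamma_{n,\om},\qquad
\|\gamma_{n,\om}\|\le\sum_{i=k}^n\frac{b_i}{\Lambda_i(\om)}\|u_{n-i,\th^{-i}\om}\|.
\end{equation}

\begin{lem}\label{bounded}
There is a measurable function $Z:\Om\to[1,\infty)$ such that, almost surely, $\log Z(\th^n\om)=o(|n|)$ as $n\to\pm\infty$ and
$$
\|u_{n,\om}\|\le Z(\om)\quad\text{for all }n\ge0.
$$
Consequently $\|\gamma_{n,\om}\|\le\ve_k(\om)$, where
$$
\ve_k(\om):=\sum_{i\ge k}\frac{b_iZ(\th^{-i}\om)}{\Lambda_i(\om)}\longrightarrow0\quad\text{almost surely as }k\to\infty.
$$
\end{lem}

\begin{proof}
Let $\Om_0$ be the set on which
$$
\sum_{i\ge k}\frac{b_ie^{pi/2}}{\Lambda_i(\om)}\le\frac12,\qquad
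\frac H{\nu_\om(K_\om)}\le\frac D2,\qquad
\max_{0\le i<k}\frac{C_0^i}{\Lambda_i(\om)}\le D.
$$
Put $\xi(\om):=-p/2$ on $\Om_0$, and $\xi(\om):=\log(C_0/\lam_{\th^{-1}\om})\ge0$ elsewhere. Choosing first $k$, then $N$, and then $D$ large, we make $m(\Om_0)$ so close to $1$ that $\int\xi\,dm<0$. Define
$$
Z(\om):=D\exp\Big(\sup_{l\ge0}\sum_{i=0}^{l-1}\xi(\th^{-i}\om)\Big).
$$
By Birkhoff's Ergodic Theorem, $Z$ is finite and $\log Z(\th^n\om)=o(|n|)$ almost surely. Since $\xi\ge-p/2$, we have
$$
Z(\om)\ge D,\qquad Z(\om)\ge e^{-pi/2}Z(\th^{-i}\om),\qquad Z(\om)\ge e^{\xi(\om)}Z(\th^{-1}\om).
$$
For $\om\in\Om_0$, formula \eqref{LY} and the definition of $\Om_0$ give
$$
\|u_{n,\om}\|\le\max\Big\{D,\ \max_{k\le i\le n}e^{-pi/2}\|u_{n-i,\th^{-i}\om}\|\Big\}.
$$
For $\om\notin\Om_0$ and $n\ge1$, Lemma~\ref{kernel} gives $\|u_{n,\om}\|\le e^{\xi(\om)}\|u_{n-1,\th^{-1}\om}\|$. The bound $\|u_{n,\om}\|\le Z(\om)$ now follows by induction on $n$. The last assertion holds because $\frac1i\log\Lambda_i\to p>0$.
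\end{proof}

Now divide the inequality of Proposition~\ref{harnack}(b) by $\lam_\om^n$ and integrate it against $\nu_{\th^n\om}$. Since $\lam_\om^n\to\infty$ and $\tau$ is arbitrary, we obtain the following. For $m$--a.e. $\om$, all $k$, all $N\ge N_k$, and all $\varphi\in C_c(Q)$ with $0\le\varphi\le1$,
\begin{equation}\label{key}
\nu_\om(\varphi)\le H\inf_{K_{\th^n\om}}\hL_\om^n\varphi+\ve_k(\th^n\om)+o(1)\quad\text{as }n\to\infty.
\end{equation}

\begin{prop}\label{exponent}
We have $p=\EP(t)=p_M$ for all large $M$. The sequence in \eqref{pressure} converges to $p$ almost everywhere.
\end{prop}

\begin{proof}
By Lemma~\ref{bounded}, $\|\L_\om^n\1\|\le\lam_\om^nZ(\th^n\om)$. So $\EP(t)\le p$ by \eqref{BC}. In view of \eqref{pM}, it remains to show that $p_M\ge p$.

For large $M$ there are $\varphi\in C_c(\Int Q_M)$ with $0\le\varphi\le1$, and $\ve>0$, such that $\nu_\om(\varphi)\ge3\ve$ on a set of positive measure. Choose $k$ with $m\{\ve_k\le\ve\}>0$. Each $v\in Q_M$ has $k+1$ lifts with imaginary parts in $[\pi,(2k+3)\pi)$. The corresponding preimages of $v$ are uniformly bounded and uniformly separated. So, if $N$ is large, at least one of them lies in $K(S,N)$, whatever the set $S$ with $\#S\le k$.

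Let $\om$ be a typical point with $\nu_\om(\varphi)\ge3\ve$. There are infinitely many $n$ with $\ve_k(\th^n\om)\le\ve$. For the large ones, \eqref{key} and the previous paragraph give $I_{n+1}^M(\om)\ge c\lam_\om^n$, with $c>0$ independent of $n$. Hence $p_M\ge p$.
\end{proof}

For each integer $l\ge1$ choose $k$, $N\ge N_k$ and $c>0$ such that the set
$$
\Om_l:=\{\om:\ \ve_k(\om)\le1/l,\ \ \nu_\om(K_\om)\ge c,\ \ Z(\om)\le1/c\}
$$
has positive measure. Whenever $\Om_l$ is used below, $K_\om$ and $H$ refer to these $k$ and $N$. Almost every orbit visits each $\Om_l$ infinitely often.

\begin{lem}\label{ac}
The following holds for $m$--a.e. $\om$. Let $\sigma_n$ be finite measures with $(\hL_\om^n)^*\sigma_n=\sigma_0$. Suppose that, for all large $l$, the numbers $\sigma_n(K_{\th^n\om})$ are bounded away from $0$ along an infinite set of times $n$ with $\th^n\om\in\Om_l$. Then $\nu_\om\ll\sigma_0$.
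\end{lem}

\begin{proof}
We have
\begin{equation}\label{infbound}
\sigma_n(K_{\th^n\om})\inf_{K_{\th^n\om}}\hL_\om^n\varphi\le\sigma_0(\varphi).
\end{equation}
Together with \eqref{key} this gives $\nu_\om(\varphi)\le D_l\,\sigma_0(\varphi)+1/l$ for all $\varphi\in C_c(Q)$ with $0\le\varphi\le1$, where $D_l$ does not depend on $\varphi$. So a compact $\sigma_0$--null set has $\nu_\om$--measure at most $1/l$, for all large $l$.
\end{proof}

A Borel set $E\subset Q$ is a \emph{tail set at $\om$} if, for every $n$, it agrees modulo $\nu_\om$ with $(F_\om^n)^{-1}(E_n)$ for some Borel set $E_n$.

\begin{prop}[Exactness]\label{exact}
For $m$--a.e. $\om$, every tail set at $\om$ has zero or full $\nu_\om$--measure.
\end{prop}

\begin{proof}
Let $\nu_\om(E)>0$, and put $\sigma_n:=\1_{E_n}\nu_{\th^n\om}$. Then $(\hL_\om^n)^*\sigma_n=\1_E\nu_\om$. If $\th^n\om\in\Om_l$ and $n$ is large, then by \eqref{LY},
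$$
\nu_\om(E)=\sigma_n(u_{n,\th^n\om})\le\frac Hc\,\sigma_n(K_{\th^n\om})+\frac1l.
$$
So the hypothesis of Lemma~\ref{ac} holds, and $\nu_\om\ll\1_E\nu_\om$.
\end{proof}

\begin{prop}\label{invariant}
The conclusions of Theorem~\ref{tI} hold for $\nu$.
\end{prop}

\begin{proof}
Regard $\nu$ as the finite measure $d\nu_\om\,dm$ on $\Om\times Q$. The operators $\hL_\om$ define the Perron--Frobenius operator $\hL$ of $F$, a contraction of $L^1(\nu)$. The function $\hL^n\1$ has fibers $u_{n,\om}$. By \eqref{LY}, for $n\ge k$ and $R>0$,
$$
\int(\hL^n\1-R)^+\,d\nu\le\int\min\{1,\ve_k\}\,dm+m\{\om:H>R\,\nu_\om(K_\om)\}.
$$
So the sequence $(\hL^n\1)$ is uniformly integrable, hence relatively weakly compact. By the mean ergodic theorem of Kakutani and Yosida, its Ces\`aro averages converge in $L^1(\nu)$ to a fixed point $q$ of $\hL$.

Integrating the inequality of Proposition~\ref{harnack}(a), we get
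$$
\nu_{\th^{-n}\om}(Q)\le Hu_{n,\om}(v)+\ve_k(\om)\quad\text{for }v\in K_\om.
$$
Averaging over $n$ gives $\nu(\Om\times Q)\le Hq(\om,v)+\ve_k(\om)$ for $\nu$--a.e. $(\om,v)$ with $v\in K_\om$. Taking $k$ and then $N$ large, we see that $q>0$ almost everywhere. Thus $\mu:=q\nu/\nu(q)$ is an invariant probability measure equivalent to $\nu$. Its projection to $\Om$ is $\th$--invariant and absolutely continuous, so it equals $m$.

The fibers of an $F$--invariant set are tail sets, so each has zero or full measure. The set of $\om$ with a full fiber is $\th$--invariant. Hence $\mu$ is ergodic, and uniqueness follows.
\end{proof}

\section{Random Conformal Measures; Uniqueness and Descent}\label{sFinal}

\begin{prop}\label{unique}
If there is a regular conformal measure $\nu$ with positive exponent over an ergodic base, then it is the only normalized regular conformal measure over that base.
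\end{prop}

\begin{proof}
Let $\nu'$ be a second one, with factors $\lam'_\om$. Enlarging $N$ and decreasing $c$, we may add the condition $\nu'_\om(K_\om)\ge c$ to the definition of $\Om_l$. Put
$$
a_n:=\lam_\om^n/(\lam')_\om^n,\qquad\sigma_n:=a_n\nu'_{\th^n\om}.
$$
Then $(\hL_\om^n)^*\sigma_n=\nu'_\om$, and
$$
\nu'_\om(Q)=\sigma_n(u_{n,\th^n\om})\le a_nZ(\th^n\om).
$$
So $a_n$ is bounded away from $0$ along the visits to $\Om_l$, and Lemma~\ref{ac} gives $\nu_\om\ll\nu'_\om$. By \eqref{key} and \eqref{infbound}, $a_n$ is also bounded above along these visits, when $l$ is large. Hence the two exponents are equal, and Proposition~\ref{exact} applies to $\nu'$.

By conformality, the densities $\rho_\om:=d\nu_\om/d\nu'_\om$ satisfy $\rho_\om=a_n^{-1}\rho_{\th^n\om}\circ F_\om^n$. So the sets $\{\rho_\om>s\}$ are tail sets for $\nu'$, and $\rho_\om$ is constant. The normalization forces $\rho_\om=1$.
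\end{proof}

\begin{proof}[Proof of Theorems~\ref{tC} and \ref{tI}]
Let $t\in(1,h)$. Lemmas~\ref{empirical} and \ref{extension} give a regular conformal measure with positive exponent over an ergodic extension $(Y,\hat\mm)$ of $(\Sigma,\mm)$.

Form the relatively independent self--joining of $\hat\mm$ over $\Sigma$. Almost every ergodic component of it has both marginals equal to $\hat\mm$. The two coordinates therefore give two regular conformal measures with positive exponent, over one ergodic base and with the same parameters. They coincide by Proposition~\ref{unique}. So the conformal measure is, $\hat\mm$--almost surely, a measurable function of the sequence of parameters.

We pull it back to $\Om$ by the map $\om\mapsto(\eta(\th^j\om))_{j\in\Z}$. Propositions~\ref{exponent}, \ref{invariant} and \ref{unique} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tP}]
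By Lemma~\ref{elementary} and Proposition~\ref{exponent}, it suffices to show that $\EP(t)\to0$ as $t\nearrow h$; strict monotonicity then follows from convexity. If $h<2$, this holds by continuity.

Let $h=2$ and $1<s<t<2$. By a change of variables, the Lebesgue integral of $\L^n_{2,\om}\1_{Q_M}$ equals $\Leb(Q_M)$. H\"older's inequality gives
$$
\L^n_{t,\om}\1_{Q_M}\le\big(\L^n_{s,\om}\1\big)^{\frac{2-t}{2-s}}\big(\L^n_{2,\om}\1_{Q_M}\big)^{\frac{t-s}{2-s}}.
$$
Using \eqref{BC} and the equality $\EP(t)=p_M$, we get $\EP(t)\le\frac{2-t}{2-s}\EP(s)$. This tends to $0$ as $t\to2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tS}]
Suppose that $\EP_{\mm_l}(t)\to p>0$ along a subsequence. For large $l$, the sequence $(\eta(\th^j\om),\nu_{\th^j\om},\lam_{\th^j\om})_j$ given by Theorem~\ref{tC} defines an invariant measure on $Y$. It projects to $\mm_l$, and the integral of $\log r_0$ is $\EP_{\mm_l}(t)$. Any weak limit satisfies the hypotheses of Lemma~\ref{extension}. So $\EP_\mm(t)\ge p$ by Proposition~\ref{exponent}. This proves upper semicontinuity.

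The function $\L_{0,n}\1_{\Int Q_M}(v)$ is lower semicontinuous jointly in $v$ and the parameters. Hence $\log I_n^M$ is a bounded lower semicontinuous function on $\Sigma$. By \eqref{pM}, $p_M$ is lower semicontinuous in the law and is at most $\EP(t)$. If $\EP_\mm(t)>0$, then equality holds for the law $\mm$ and large $M$, by Proposition~\ref{exponent}. This proves lower semicontinuity.
\end{proof}

\section{Radial Julia Sets and Bowen's Formula}\label{sB}

Theorem~\ref{tB} is the conjunction of the following two lemmas.

\begin{lem}
Let $t\in(1,h)$. For $m$--a.e. $\om$, the measure $\nu_\om^{(t)}$ is carried by $J_r^*(\om)$, and $\HD(J_r^*(\om))\ge t$.
\end{lem}

\begin{proof}
Everything here depends only on the sequence of parameters, so we may take $\Om=\Sigma$. Write $\nu,\mu$ for $\nu^{(t)},\mu^{(t)}$, and put $p:=\EP(t)$. By Proposition~\ref{harnack}(c) and Lemma~\ref{bounded}, for $n\ge k$ and $N\ge H(k,N_k)$,
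$$
\nu\{(\om,z):n\notin N_\om(z,N)\}\le\int\min\{1,\ve_k\}\,dm.
$$
Let $\tilde\mu$ be the natural extension of $\mu$. Let $E_N$ be the set of backward orbits whose present point $z$ lies in $Q_N$ and along which all inverse branches are defined on $B(z,2/N)$. Then
$$
\tilde\mu(E_N)=\lim_{n\to\infty}\mu\{(\om,z):n\in N_\om(z,N)\}.
$$
Since $\mu\ll\nu$, it follows that $\tilde\mu(E_N)\to1$ as $N\to\infty$. By Birkhoff's Ergodic Theorem, the lower density of $N_\om(z,N)$ is at least $\tilde\mu(E_N)$ for almost every $(\om,z)$.

Now fix $M$ and $N$. Let $D_n$ be the set of $z\in Q_M$ such that $n\in N_\om(z,N)$ and $|(F_\om^n)'(z)|\le e^{pn/3}$. By \eqref{koebe}, the points of $D_n$ with a given image are centers of disjoint discs of radius $e^{-pn/3}/(2N)$, and $|(F_\om^n)'|^{-1}\le2\pi N$ at each of them. Comparing areas, we get $\L_\om^n\1_{D_n}\le C(M,N)e^{2pn/3}$. Hence
$$
\sum_n\nu_\om(D_n)\le C(M,N)\sum_n\frac{e^{2pn/3}}{\lam_\om^n}<\infty.
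$$
By the Borel--Cantelli Lemma and the first paragraph, $\nu_\om$ is carried by $J_r^*(\om)$. Finally, $\|\nu_\om\|_*=1$ implies $\nu_\om(B(x,r))\le r^t$ for all $x$ and $r$. The mass distribution principle gives the bound on the dimension.
\end{proof}

\begin{lem}
$\HD(J_r(\om))\le h$ for $m$--a.e. $\om$.
\end{lem}

\begin{proof}
We may assume that $h<2$. Let $h<t<s<2$, and fix $N$ and $a>0$. Since $\EP(t)\le0$, for $m$--a.e. $\om$ we can choose a finite $1/(2N)$--dense subset of $Q_N$ at whose points $v$ we have $\L^n_{t,\om}\1(v)\le e^{o(n)}$.

Suppose that $n\in N_\om(z,N)$ and $|(F_\om^n)'(z)|\ge e^{an}$. Then $z\in g(B(v,1/N))$, for one of these points $v$ and an inverse branch $g$ of $F_\om^n$ defined on $B(v,3/(2N))$. By Koebe's Distortion Theorem, this set has diameter at most $C|g'(v)|$, and $|g'(v)|\le Ce^{-an}$. The sum of the $s$th powers of the diameters of all such sets is at most
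$$
C\sum_v\sum_ne^{-a(s-t)n}\L^n_{t,\om}\1(v)<\infty.
$$
So the points that lie in infinitely many of them form a set of dimension at most $s$. Take the union over $N$ and over rational $a$, and let $s\searrow h$.
\end{proof}

\section{A Spectral Gap for Every Exponential Map}\label{sA}

In this section the parameter is constant. Fix $t_0\in(1,h)$, and write $\nu,\mu,p$ for $\nu^{(t_0)},\mu^{(t_0)},\Pr(t_0)$. Unless indicated otherwise, the objects of the previous sections refer to $t_0$. Put $\hL:=e^{-p}\L$.

The operator $\L_t$ creates singularities whose order depends on $t$. To vary $t$ on a fixed Banach space, we store the coefficient of each pole separately.

Let $d_x(z):=\min\{1,|z-x|\}$. Let $\mathcal H_x$ be the Banach space of locally Lipschitz functions $\psi:Q\setminus\{x\}\to\C$ with finite norm
$$
\sup|\psi|+\operatorname{ess\,sup}\,d_x|\nabla\psi|.
$$
Let $\mathcal B$ be the $\ell^1$--sum of the spaces $\mathcal H_x$, $x\in Q$. For $\Psi=(\psi_x)\in\mathcal B$ and complex $t$ near $t_0$, put
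$$
\Pi_t\Psi:=\sum_x\psi_xd_x^{-t}.
$$
The series converges in $L^1_{\rm loc}(\Leb)$ and, for real $t$, in $L^1(\nu^{(t)})$. Identities involving $\Pi_t$ are meant in these spaces.

\begin{prop}\label{lift}
There are $k\ge1$ and bounded operators $\mathcal T_t=\mathcal A_t+\mathcal C_t$ on $\mathcal B$, holomorphic in $t$ near $t_0$, such that
\begin{enumerate}
\item $\Pi_t\mathcal T_t=\L_t^k\Pi_t$;
\item $\mathcal C_t$ has finite rank, and $\mathcal C_t\Psi=0$ whenever $\Pi_t\Psi=0$ Lebesgue almost everywhere;
\item $\|\mathcal A_{t_0}\|<e^{kp}$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to define the operators on each $\mathcal H_x$, with bounds uniform in $x$. Let $\psi\in\mathcal H_x$ have norm at most $1$. Put
$$
\varphi:=\L_t^k(\psi d_x^{-t}),\qquad S:=S_{0,k}\cup\{F^k(x)\},\qquad\delta:=\delta_S.
$$
Near $v\notin S$, the function $\varphi$ is the sum of the terms $|g'|^t\,(\psi d_x^{-t})\circ g$ over the inverse branches $g$ of $F^k$. By \eqref{koebe} and \eqref{onebranch},
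$$
|g''/g'|\le4/\delta,\qquad|g'|/(d_x\circ g)\le4\pi/\delta.
$$
Therefore, with $C$ independent of $k$,
\begin{equation}\label{gradient}
|\varphi|+\delta|\nabla\varphi|\le C\L^k_{\Re t}\big(d_x^{-\Re t}\big).
\end{equation}

\smallskip\emph{Definition of the operators.} Let $\chi:Q\to[0,1]$ be $1$--Lipschitz, equal to $1$ on $Q_{M_k}$ and to $0$ outside $Q_{M_k+1}$. Take a square grid in $Q$ with small mesh $r$. Multiplying $\chi$ by the usual partition of unity of the grid, write $\chi=\sum_ye_y$. This is a finite sum over grid points, $e_y$ is supported in $B(y,2r)$, $0\le e_y\le1$, and $|\nabla e_y|\le C/r$.

Let $a_y$ be the Lebesgue mean of $\varphi$ on $B(y,2r)$. Call $y$ \emph{far} if $\dist(y,S)\ge4r$, and \emph{near} otherwise. Put
$$
\varphi^\sharp:=(1-\chi)\varphi+\sum_{y\text{ near}}e_y(\varphi-a_y),\qquad
w_s:=\frac{d_s^{-4}}{\sum_{s'\in S}d_{s'}^{-4}}\quad(s\in S).
$$
Then, outside $S$,
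$$
\varphi=\sum_ya_ye_y+\sum_{y\text{ far}}e_y(\varphi-a_y)+\sum_{s\in S}w_s\varphi^\sharp.
$$
Multiply each term indexed by $y$ by $d_y^t$ and place it in $\mathcal H_y$. Do the same with the terms indexed by $s$. The first sum defines $\mathcal C_t\psi$, and the other two define $\mathcal A_t\psi$. Properties (1) and (2) are immediate once the operators are known to be bounded.

\smallskip\emph{Estimates for $t=t_0$.} By \eqref{gradient} and Lemma~\ref{essential},
\begin{equation}\label{gradient2}
|\varphi|+\delta|\nabla\varphi|\le C\big(B_k\delta^{-t}+C_k\1_{Q_{M_k}}\big).
\end{equation}
If $y$ is far, then $\delta\ge\delta(y)/2$ on $B(y,2r)$. The norm of $d_y^te_y(\varphi-a_y)$ in $\mathcal H_y$ is therefore at most
$$
Cr^{t+1}\big(B_k\delta(y)^{-t-1}+C_k\delta(y)^{-1}\big).
$$
The series $\sum_{j\in\Z^2\setminus\{0\}}|j|^{-t-1}$ converges because $t>1$, and $1/\delta$ is locally integrable. So the sum of these norms over all far $y$ is at most
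$$
C(k+1)B_k+C(k)r^{t-1}.
$$
We choose $r=r(k)$ so small that the last term is at most $1$ and $C_k\le(6r)^{-t}$.

If $y$ is near, then $\delta\le6r$ on $B(y,2r)$. Since $t<2$, formula \eqref{gradient2} gives $|a_y|\le C(k+1)B_kr^{-t}$. The supports of the $e_y$ have bounded overlap, and $1-\chi$ vanishes on $Q_{M_k}$. Hence
$$
|\varphi^\sharp|+\delta|\nabla\varphi^\sharp|\le C(k+1)B_k\delta^{-t}.
$$
Moreover, $w_s\le(\delta/d_s)^4$ and $|\nabla w_s|\le8w_s/\delta$. So $d_s^tw_s\varphi^\sharp$, extended by $0$ to the other points of $S$, has norm at most $C(k+1)B_k$ in $\mathcal H_s$.

Altogether $\|\mathcal A_{t_0}\|\le C(k+1)^2B_k$. As $(B_k)$ is subexponential and $p>0$, property (3) holds for large $k$.

\smallskip\emph{Dependence on $t$.} Fix $k$, $\chi$ and $r$. By Lemma~\ref{kernel}, the right--hand side of \eqref{gradient} is at most $C(k)\delta^{-\Re t}$ for $t$ in a small disc about $t_0$. The estimates above then bound $\mathcal A_t$ and $\mathcal C_t$ uniformly on this disc.

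The finitely many components of $\mathcal A_t\psi$ and $\mathcal C_t\psi$ lie in spaces that do not depend on $t$, and their values at each point are holomorphic in $t$. Each norm $\|\cdot\|_{\mathcal H_y}$ is determined by point values and difference quotients. So Cauchy's formula, applied pointwise, bounds the Taylor coefficients in operator norm. Thus both families are holomorphic.
\end{proof}

We write $\mathcal T,\Pi$ for $\mathcal T_{t_0},\Pi_{t_0}$. The next lemma links the Lebesgue class of $\Pi\Psi$ with its $\nu$--class.

\begin{lem}\label{null}
Let $\varphi:=|\Pi\Psi|$ with $\Psi\in\mathcal B$. If $\nu(\varphi)=0$ and $\varphi\le\hL^k\varphi$ Lebesgue almost everywhere, then $\varphi=0$ Lebesgue almost everywhere.
\end{lem}

\begin{proof}
Take $\ve>0$ with $1+\ve<e^p$. By Lemma~\ref{kernel},
$$
\L^nG_x\le(1+\ve)^nG_{F^n(x)}+C_\ve\sum_{i=0}^{n-1}(1+\ve)^i\L^{n-i}\1.
$$
Together with Lemma~\ref{bounded}, this gives $\sup_{n,x}\|\hL^n(1+G_x)\|<\infty$. Let $\sigma:=\Leb|_{Q_R}$ and $\sigma_n:=(\hL^n)^*\sigma$. Then $D:=\sup_n\|\sigma_n\|_*<\infty$.

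Given $x$ and $i$, for small $r>0$ we have $\L^i(\1_{B(x,r)}G_x)\le2G_{F^i(x)}$, because $F^i$ is conformal near $x$. Hence
$$
\sigma_n(\1_{B(x,r)}G_x)\le2De^{-pi}\quad\text{for all }n\ge i.
$$
Also
$$
\L\1_{Q\setminus Q_M}\le\1_{B(0,A_1e^{-M})}G_0+Ce^{(1-t)M}.
$$
It follows that the sequence $(\sigma_n)$ is tight, and that each fixed $G_x$ is uniformly integrable with respect to it.

Let $\sigma_\infty$ be a weak limit of a subsequence of the Ces\`aro averages of $(\sigma_n)$. It is fixed by $\hL^*$ and $\|\sigma_\infty\|_*\le D$. By Theorem~\ref{tC}, it is a multiple of $\nu$.

If $\Psi'$ has finitely many non--zero components, then $|\Pi\Psi'|$ is continuous off a finite set and is bounded by a finite combination of $\1$ and the functions $G_x$. So its integrals converge along our subsequence of averages. The function $\varphi$ is a limit of such functions in $L^1$ of every measure of norm at most $D$, uniformly. Hence the averages of $\sigma_n(\varphi)$ converge along the subsequence to $\sigma_\infty(\varphi)=0$. But $\sigma_{kn}(\varphi)\ge\sigma(\varphi)$ for all $n$. So $\sigma(\varphi)=0$ for every $R$.
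\end{proof}

\begin{prop}\label{gap}
The number $e^{kp}$ is an algebraically simple eigenvalue of $\mathcal T$. The rest of the spectrum lies in a disc about $0$ of smaller radius.
\end{prop}

\begin{proof}
By Proposition~\ref{lift}, the essential spectral radius of $\mathcal T$ is less than $e^{kp}$. So the part of the spectrum of modulus at least $e^{kp}$ has a finite dimensional spectral subspace $\mathcal V$. This part contains $e^{kp}$, since $\nu\circ\Pi$ is an eigenvector of $\mathcal T^*$ with this eigenvalue.

We claim that $\Pi:\mathcal V\to L^1(\nu)$ is injective. Its kernel is $\mathcal T$--invariant, so if it is non--zero, it contains an eigenvector $\Psi$. By Lemma~\ref{null}, $\Pi\Psi=0$ Lebesgue almost everywhere. Then $\mathcal T\Psi=\mathcal A_{t_0}\Psi$, contrary to Proposition~\ref{lift}(3).

By Proposition~\ref{exact} and the reverse martingale theorem for $\mu$, we have $\hL^n\varphi\to0$ in $L^1(\nu)$ whenever $\nu(\varphi)=0$. By the claim, $e^{-knp}\mathcal T^n\to0$ on the invariant subspace $\{\Psi\in\mathcal V:\nu(\Pi\Psi)=0\}$. This subspace is therefore trivial, and $\dim\mathcal V=1$.
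\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
We use analytic perturbation theory for an isolated simple eigenvalue. For $t$ near $t_0$, the spectrum of $\mathcal T_t$ near $e^{kp}$ consists of one simple eigenvalue $\zeta(t)$. It is holomorphic in $t$, and so are suitable eigenvectors $\Psi_t$ of $\mathcal T_t$ and $\ell_t$ of $\mathcal T_t^*$ with $\ell_t(\Psi_t)=1$.

For real $t$, the functional $\nu^{(t)}\circ\Pi_t$ is an eigenvector of $\mathcal T_t^*$ with eigenvalue $e^{k\Pr(t)}$. Since $\Pr$ is continuous, $e^{k\Pr(t)}=\zeta(t)$ near $t_0$. So $\Pr$ is real--analytic. It also follows that $\ell_t$ is proportional to $\nu^{(t)}\circ\Pi_t$. By exactness, $\Pi_t\Psi_t$ is proportional to $d\mu^{(t)}/d\nu^{(t)}$.

Multiplication of all components by $\varphi$ is an operator on $\mathcal B$ of norm at most $\|\varphi\|_\infty+{\rm Lip}(\varphi)$. Hence
$$
\mu^{(t)}(\varphi)=\ell_t(\varphi\Psi_t)
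$$
is real--analytic in $t$. Finally, put $q:=d\mu/d\nu$. Proposition~\ref{gap}, applied to the vector $\varphi\Psi_{t_0}$, gives $\kappa<1$ with
$$
\|\hL^n(\varphi q)-\mu(\varphi)q\|_{L^1(\nu)}\le C\kappa^n\big(\|\varphi\|_\infty+{\rm Lip}(\varphi)\big)
$$
for all $n$ divisible by $k$; here $C$ may depend on $\eta$. Since $\hL$ is a contraction of $L^1(\nu)$, the estimate extends to all $n$. Integrating against $\psi$ completes the proof.
\end{proof}

\section{Back to the Complex Plane}\label{sPlane}

We return to the plane as in \cite{UZ4}. The map
$$
\Phi_\om:Q\longrightarrow\C\setminus\{0\},\qquad\Phi_\om(z):=\eta(\om)e^z,
$$
is a conformal isometry from the Euclidean metric to the metric $|dz|/|z|$. It satisfies
$$
f_{\eta(\th\om)}\circ\Phi_\om=\Phi_{\th\om}\circ F_\om.
$$
So $(\om,z)\mapsto(\th\om,\Phi_\om(z))$ conjugates $F$ to the original random system on $\Om\times(\C\setminus\{0\})$. It preserves Hausdorff dimension in the fibers, and it preserves derivatives if these are measured in the metric $|dz|/|z|$. Theorems~\ref{tP}--\ref{tS} therefore hold for the maps $f_{\eta(\om)}$ themselves, with all measures and radial Julia sets transported by this conjugacy.

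\end{document}
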